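\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}

\title{On interval colourings of biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper edge colouring by integers is an interval colouring if the colours at each vertex are consecutive. Hansen conjectured in 1992 that every biregular bipartite graph has one. We prove the conjecture asymptotically: every $(a,b)$-biregular graph with $a\le b$ has a proper edge colouring that leaves $O(\sqrt a\log^{3/2}b+\log^5 b)$ gaps at each vertex. Consequently, for every $\alpha>1$, every biregular graph of sufficiently large minimum degree is $\alpha$-interval colourable in the sense of Bollob\'as.

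We then show that the exact statement becomes false if a single vertex is allowed to have a smaller degree, even when $b=a+1$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Given a proper colouring of the edges of a graph by integers, the \emph{span} of a vertex $v$ is the size of the smallest interval of integers containing the colours at $v$. Following Asratian and Kamalian \cite{AK}, we call the colouring an \emph{interval colouring} if every vertex $v$ has span $d(v)$. For a bipartite graph this is a timetable in which nobody waits between two meetings.

Bipartite graphs can be far from interval colourable. Hollom, Portier and Versteegen \cite{HPV} constructed $n$-vertex examples that cannot be split into fewer than $c\log n/\log\log n$ interval colourable graphs; see also the merged paper \cite{AG}. Their construction needs many different degrees in one part. The central conjecture of the area says that nothing goes wrong when each part has just one degree. A bipartite graph is \emph{$(a,b)$-biregular} if all degrees in one part equal $a$ and all degrees in the other equal $b$.

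\begin{conjecture}[Hansen \cite{H}; see also \cite{AG,JT}]\label{conj}
Every biregular graph has an interval colouring.
\end{conjecture}

For $a=b$ this is K\H{o}nig's theorem. The conjecture has also been proved for $a=2$ \cite{H,HLT} and for $(a,b)=(3,6)$ \cite{CT}. Casselgren and Petrosyan \cite{CP} recently described it as wide open.

Two relaxations have been proposed. The \emph{local deficiency} \cite{CP} of a graph is the least $E$ for which some proper colouring gives every vertex $v$ span at most $d(v)+E$. Equivalently, the graph becomes interval colourable after adding at most $E$ pendant edges at each vertex. For general bipartite graphs the local deficiency can be linear in the maximum degree \cite{CP}. The second relaxation is due to Bollob\'as (see \cite{AG}): a graph is \emph{$\alpha$-interval colourable} if some proper colouring gives every vertex $v$ span at most $\alpha d(v)$.

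For $(a,b)$-biregular graphs with $a\le b$, K\H{o}nig's theorem bounds the local deficiency by $b-a$. We know of no earlier general bound that is sublinear in $b$. Our main result gives a bound which, up to logarithms, is the square root of the \emph{smaller} degree.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $2\le a\le b$ and put
\[
E=C\bigl(\sqrt a\,\log^{3/2}b+\log^5 b\bigr).
\]
Let $G$ be a bipartite graph with parts $X$ and $Y$, with degrees at most $a$ in $X$ and at most $b$ in $Y$. Then $G$ has a proper edge colouring from an interval of at most $a+b+E$ colours in which every vertex of $X$ has span at most $a+E$ and every vertex of $Y$ has span at most $b+E$.

In particular, every $(a,b)$-biregular graph has local deficiency at most $E$.
\end{theorem}

Nothing is assumed about the order of $G$, its expansion, or the arithmetic of $a$ and $b$. For comparison, Hanson and Loten \cite{HL} showed that an interval colouring of an $(a,b)$-biregular graph needs at least $a+b-\gcd(a,b)$ colours. For Bollob\'as's relaxation the dependence on $b$ disappears.

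\begin{corollary}\label{cor:alpha}
For all $2\le a\le b$, every $(a,b)$-biregular graph is $\alpha$-interval colourable with $\alpha=1+O(a^{-1/2}\log^{3/2}a)$.
\end{corollary}

We do not settle Conjecture~\ref{conj} itself. Our second result shows how delicate the exact statement is.

\begin{theorem}\label{thm:one}
For every sufficiently large $a$ there is a bipartite graph with no interval colouring in which all vertices of one part have degree $a+1$, and all vertices of the other part have degree $a$, except for one of degree $500$.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from the classical colouring of $K_{a,b}$, in which the colour of an edge is the sum of labels given to its ends. We group the colours into periods of length about $g$, send each edge to the period given by such a sum, and apply K\H{o}nig's theorem in each period. In a general graph the degrees in a period fluctuate by about $\sqrt g$, so this alone costs $g+a/\sqrt g\ge a^{2/3}$.

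To do better, we displace edges from their periods according to a heavy-tailed distribution, which each end of the edge adjusts to cancel its own fluctuations. We choose the labels so that the adjustments made by the neighbours of any vertex nearly cancel. For this we use the recent vector balancing theorem of Guo, Fang and Lu \cite{GFL}. Sections~\ref{sec:upper}--\ref{sec:labels} prove Theorem~\ref{thm:main}, and Section~\ref{sec:one} proves Theorem~\ref{thm:one}.

\section{An upper bound on the local deficiency}\label{sec:upper}

We write $[q]=\{0,\dots,q-1\}$. For a function $\gamma$ and an interval $I$ of integers, $\gamma(I)$ denotes $\sum_{i\in I}\gamma(i)$. We first reduce Theorem~\ref{thm:main} to convenient degrees.

\begin{proposition}\label{prop}
There are positive integers $A$ and $\ell_0$ with the following property. Let $\ell\ge\ell_0$ and $M\ge m\ge\ell^2$ be integers with $4\mid m$. Put
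\[
g=m\ell,\qquad h=g+A^2\ell^2,\qquad a=mg,\qquad b=Mh,
\]
and suppose that $b\le e^{2\ell}$. Then every $(a,b)$-biregular graph has a proper edge colouring from an interval of $a+b+O(A^2m\ell^2)$ colours in which every vertex $v$ has span at most $d(v)+O(A^2m\ell^2)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop}]
By K\H{o}nig's theorem we may assume that $b$ is large. Let $\ell=\lceil\log b\rceil$, and let $m$ be the least multiple of $4$ that is at least $\max(\sqrt{a/\ell},\ell^2)$. Define $g$ and $h$ as above and let $M=\max(m,\lceil b/h\rceil)$. With $E'=\sqrt a\,\ell^{3/2}+\ell^5$ we have
\[
a\le mg\le a+O(E'),\qquad b\le Mh\le b+O(E'),\qquad m\ell^2=O(E').
\]
In particular $Mh\le e^{2\ell}$, so it suffices to embed $G$ in an $(mg,Mh)$-biregular graph. Take $Mh$ disjoint copies of $G$ and, for each $x\in X$ of degree less than $mg$, join the copies of $x$ to a new vertex. Repeat until no such $x$ remains, and then treat $Y$ in the same way.
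\end{proof}

Until the end of Section~\ref{sec:labels} we work with the parameters of Proposition~\ref{prop}, and $G$ has degree $a$ on $X$ and degree $b$ on $Y$. Implied constants are absolute and do not depend on $A$. We take $A$ large and then $\ell_0$ large in terms of $A$. In particular $\ell^3\le g\le h\le 2g$.

We need a standard form of the rounding argument of Beck and Fiala \cite{BF}.

\begin{lemma}\label{lem:BF}
Suppose that each of finitely many items has a probability distribution on finitely many options. Consider a family of sets of (item, option) pairs, with each pair in at most $D$ sets. Then one can choose an option for each item so that the number of chosen pairs in each set is within $2D$ of its expectation.
\end{lemma}

\begin{proof}
Regard the probabilities as variables, and suppose that $N>0$ of them are fractional. At most $N/2$ items have a fractional variable, and fewer than $N/2$ sets contain more than $2D$ fractional variables. We can therefore move the fractional variables, preserving the sums for these items and sets, until one of them reaches $0$ or $1$. Repeat this step. The sum over a set changes only when it has at most $2D$ fractional variables left.
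\end{proof}

We call the elements of $[M+m-1]$ \emph{periods}. Given labels $s\colon X\to[M]$ and $t\colon Y\to[m]$, the \emph{windows} of $x\in X$ and $y\in Y$ are
\[
W_x=s(x)+[m],\qquad W_y=t(y)+[M].
\]
The main step is the construction of a fractional timetable.

\begin{lemma}\label{lem:frac}
There are labels $s,t$ and, for each edge $xy$, a probability distribution $z_{xy}$ on $W_x\cap W_y$, such that the loads $L_v(c)=\sum_{e\ni v}z_e(c)$ satisfy the following for all $x\in X$ and $y\in Y$.
\begin{enumerate}[(i)]
\item For every period $c$,
\[
L_x(c)\le g+O(\ell^2)+\omega(c),\qquad L_y(c)\le h+O(\ell^2)+\omega(c),
\]
where $\omega\ge0$ is a fixed function that vanishes on $[2m,M-m)$ and has sum $O(g)$.
\item $L_y(c)=h+O(\ell^2)$ for every period $c\in[2m,M-m)$.
\item $L_y(I)=h|I|+O(m\ell^2)$ for every interval $I\subseteq[2m,M-m)$.
\end{enumerate}
\end{lemma}

A vertex of $Y$ may be present in a huge number of periods, so it cannot afford an error in each of them. When rounding, we therefore hold back some edges and use them to fill most periods exactly.

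\begin{proof}[Proof of Proposition~\ref{prop} assuming Lemma~\ref{lem:frac}]
We shall assign each edge $xy$ to a period in $W_x\cap W_y$ so that the maximum degrees $\Delta_c$ of the graphs assigned to the periods satisfy
\begin{equation}\label{eq:goal}
\sum_c\max(\Delta_c-h,0)=O(Am\ell^2).
\end{equation}
This suffices. Give each period $c$ a block of $\Delta_c$ consecutive colours, in increasing order of $c$, and apply K\H{o}nig's theorem in each period. Then the spans in $X$, the spans in $Y$ and the number of colours exceed $mh$, $Mh$ and $(M+m)h$ respectively by at most $O(Am\ell^2)$, and $mh=a+A^2m\ell^2$.

\medskip
\emph{Step 1: rounding.} Let $\eps=A\ell^2/h$ if $M\ge4m$, and let $\eps=0$ otherwise. Give each edge $e$ the option of being \emph{reserved}, with probability $\eps$, and the option of going to period $c$, with probability $(1-\eps)z_e(c)$. For a vertex $v$ and an interval $I$, consider two counts: the edges at $v$ assigned to periods in $I$, and the reserved edges $xy$ at $v$ with $s(x)\in I$.

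Apply Lemma~\ref{lem:BF} to these counts for dyadic intervals, with $D=O(\ell)$. Every interval is a disjoint union of $O(\ell)$ dyadic ones, so all the counts are within $O(\ell^2)$ of their expectations. If $M<4m$, then there are $O(m)$ periods and \eqref{eq:goal} follows from (i). We now assume that $M\ge4m$.

\medskip
\emph{Step 2: distributing the reserved edges.} Let $J_k=[km/4,(k+1)m/4)$, and let $K$ be maximal with $J_K\subseteq[0,M-m)$. Call $J_8\cup\dots\cup J_K$ the \emph{core}. It lies in $[2m,M-m)$, and hence in every $W_y$.

Fix $y\in Y$. If $h-r$ edges at $y$ have been assigned to a period of the core, we say that $y$ has $r$ \emph{holes} there. By (ii), $r=A\ell^2+O(\ell^2)$, which lies between $A\ell^2/2$ and $2A\ell^2$. Let $H_k$ be the number of holes of $y$ in $J_k$.

A reserved edge $xy$ has \emph{type $k$} if $s(x)\in J_{k-1}$, in which case $J_k\cup J_{k+1}\subseteq W_x$. Let $R_k$ be the number of edges of type $k$ at $y$, and put $P=Am\ell^2/4$. By (iii), a sum of $j$ consecutive terms of $H_8,\dots,H_K$ equals $jP+O(m\ell^2)$. The same holds for $R_7,\dots,R_K$: the labels in Lemma~\ref{lem:frac} are those of Lemma~\ref{lem:labels} below, and part (c) of that lemma says that $y$ has $h|I|+O(m\ell^2)$ neighbours with label in any interval $I\subseteq[M]$.

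Define
\[
u_7=\lfloor P/2\rfloor,\qquad u_k=u_{k-1}+R_k-H_k\quad(8\le k\le K).
\]
Then $u_k=P/2+O(m\ell^2)$, so $0\le u_k\le R_k$ since $A$ is large. For $7\le k\le K$, allot $u_k$ edges of type $k$ at $y$ to $J_{k+1}$ and the others to $J_k$. Each $J_k$ in the core receives $u_{k-1}+R_k-u_k=H_k$ edges. Put them into the holes of $y$ in $J_k$ by a uniformly random bijection, independently for all $y$ and $k$. Now every vertex of $Y$ has degree exactly $h$ in every period of the core.

A vertex $x\in X$ has at most $2Am\ell^2$ reserved edges. They are placed independently, because their ends in $Y$ are distinct, and each goes to a given period of the core with probability at most $16/m$. By Chernoff's bound, the probability that more than $64A\ell^2$ of them go to that period is at most $e^{-\ell^2}$. Each such event is mutually independent of all but at most $abm\le e^{6\ell}$ others. By the Lov\'asz local lemma we can avoid them all. Then every vertex of $X$ has degree at most $g+O(A\ell^2)\le h$ in every period of the core.

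\medskip
\emph{Step 3: the remaining edges.} Every reserved edge $xy$ that was not placed in the core has $s(x)<2m$ or $s(x)>M-2m$. Hence $W_x$ contains one of the periods $m-1$, $2m-1$, $M-m$, $M-1$. These four periods lie outside the core and in every $W_y$, and we assign the edge to one that lies in $W_x$. Each vertex has $O(Am\ell^2)$ such edges. Only $O(m)$ periods lie outside the core, so \eqref{eq:goal} follows from (i).
\end{proof}

The same rounding lemma gives the corollary. In its proof $a$ and $b$ are arbitrary.

\begin{proof}[Proof of Corollary~\ref{cor:alpha}]
If $b\le a^3$, apply Theorem~\ref{thm:main}. Otherwise let $q=\lceil b/a^2\rceil$. Lemma~\ref{lem:BF}, with $D=a$, splits $X$ into $q$ classes so that each $y\in Y$ has at most $a^2+2a$ neighbours in each class. By Theorem~\ref{thm:main}, the edges at one class can be coloured from an interval of $a^2+O(a)$ colours, with spans $a+O(\sqrt a\log^{3/2}a)$ in $X$. Place these $q$ intervals one after another. The total number of colours is $q(a^2+O(a))=(1+O(1/a))b$, which bounds the spans in $Y$.
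\end{proof}

\section{A fractional timetable}\label{sec:frac}

In this section we prove Lemma~\ref{lem:frac}. Given labels $s$ and $t$, let $N_i(v)$ be the set of neighbours of $v$ with label $i$, and define
\[
\alpha_x(i)=\frac{|N_i(x)|}{g}-1\quad(i\in[m]),\qquad
\beta_y(i)=\frac{|N_i(y)|}{h}-1\quad(i\in[M]).
\]
The following lemma is proved in Section~\ref{sec:labels}. Part (b) is what makes the adjustments of different vertices cancel.

\begin{lemma}\label{lem:labels}
There are labels $s$ and $t$ such that the following hold for all $x\in X$ and $y\in Y$, and all labels $i$ and intervals $I$ in the appropriate ranges.
\begin{enumerate}[(a)]
\item $\alpha_x(I)$ and $\beta_y(I)$ are $O(\sqrt{|I|/m})$.
\item $\sum_{y'\in N_i(x)}\beta_{y'}(I)$ and $\sum_{x'\in N_i(y)}\alpha_{x'}(I)$ are $O(\ell^2\sqrt{|I|})$.
\item $h\beta_y(I)=O(m\ell^2)$.
\end{enumerate}
\end{lemma}

The next lemma removes fluctuations of square-root size by a flow.

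\begin{lemma}\label{lem:flow}
Let $q\ge m$. There is a linear map $\Phi$ from functions on $[q]$ to antisymmetric functions on $[q]^2$ such that $\Phi\gamma(i,j)=0$ whenever $|i-j|>m/2$, and with the following property. If $|\gamma(I)|\le B\sqrt{|I|}$ for all intervals $I$, then
\[
\Phi\gamma(i,j)=O(B|i-j|^{-3/2})\quad(i\ne j),\qquad
\sum_j\Phi\gamma(i,j)=\gamma(i)+O(B/\sqrt m).
\]
\end{lemma}

\begin{proof}
Partition $[q]$ into intervals of sizes between $m/4$ and $m/2$, and bisect these repeatedly, as evenly as possible, down to singletons. Write $\bar\gamma_I=\gamma(I)/|I|$. When $I$ is bisected into $I'$ and $I''$, put
\[
\Phi\gamma(i,j)=-\Phi\gamma(j,i)=\frac{\bar\gamma_{I'}-\bar\gamma_{I''}}{|I|}\qquad(i\in I',\ j\in I'').
\]
All other values are zero. The displayed value is $O(B|I|^{-3/2})$, which gives the first estimate. For $i\in I'$ its sum over $j\in I''$ is $\bar\gamma_{I'}-\bar\gamma_I$, and symmetrically for $i\in I''$. Hence $\sum_j\Phi\gamma(i,j)$ telescopes to $\gamma(i)-\bar\gamma_{I_0}$, where $I_0$ is the initial interval containing $i$. Finally $\bar\gamma_{I_0}=O(B/\sqrt m)$.
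\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac} assuming Lemma~\ref{lem:labels}]
Take the labels of Lemma~\ref{lem:labels}. Let $\sigma(x)=1$ if $s(x)<M/2$, let $\sigma(y)=1$ if $t(y)<m/2$, and let $\sigma=-1$ on all other vertices. Call an integer $k$ \emph{admissible} for $(s,t)\in[M]\times[m]$ if
\[
0<|k|\le m/2,\qquad s+k\in[M],\qquad t+k\in[m].
\]
If $xy$ has labels $(s,t)$ and $k$ is admissible, then $s+t+k\in W_x\cap W_y$. Given the first condition, the second is automatic when $\sgn k=\sigma(x)$, and the third is automatic when $\sgn k=\sigma(y)$.

For an edge $xy$ with labels $(s,t)$ and an admissible $k$, define
\begin{multline}\label{eq:z}
z_{xy}(s+t+k)=\eta|k|^{-3/2}
+\one[\sgn k=\sigma(x)]\,\Phi\alpha_x(t,t+k)\\
+\one[\sgn k=\sigma(y)]\,\Phi\beta_y(s,s+k).
\end{multline}
Here $\eta=C_0/\sqrt m$. By Lemma~\ref{lem:labels}(a) and Lemma~\ref{lem:flow}, we can choose the absolute constant $C_0$ so that \eqref{eq:z} lies between $0$ and $2\eta|k|^{-3/2}$. These weights sum to $O(\eta)<1$, and we put the remaining mass on the period $s+t$.

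Fix $x\in X$ and write $s=s(x)$. For $t\in[m]$ and $k$ admissible for $(s,t)$, let $\mu(t,t+k)$ be the sum of \eqref{eq:z} over $y\in N_t(x)$. Let $\mu=0$ on all other pairs. Then
\begin{equation}\label{eq:load}
L_x(s+t)=g+g\alpha_x(t)+\sum_{t'}\bigl(\mu(t',t)-\mu(t,t')\bigr).
\end{equation}
The first two terms of \eqref{eq:z} are the same for all $y\in N_t(x)$ and have size $O(m^{-1/2}|k|^{-3/2})$, while $|N_t(x)|=g+O(g/\sqrt m)$. Also $\sigma$ is constant on $N_t(x)$. By the linearity of $\Phi$, Lemma~\ref{lem:labels}(b) and Lemma~\ref{lem:flow}, the third terms therefore sum to $O(\ell^2|k|^{-3/2})$. As $g/m=\ell$, we obtain
\begin{equation}\label{eq:mu}
\mu(t,t+k)=g\eta|k|^{-3/2}+g\one[\sgn k=\sigma(x)]\,\Phi\alpha_x(t,t+k)+O(\ell^2|k|^{-3/2}).
\end{equation}

We substitute \eqref{eq:mu} into \eqref{eq:load}. The error terms contribute $O(\ell^2)$. If $0<|t-t'|\le m/2$, then exactly one of the moves $t\to t'$ and $t'\to t$ has direction $\sigma(x)$, and that move is admissible. By antisymmetry, the terms involving $\Phi$ contribute
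\[
-g\sum_{t'}\Phi\alpha_x(t,t')=-g\alpha_x(t)+O(\ell).
\]
Grouping $k=j$ with $k=-j$, the terms involving $\eta$ contribute $g\eta\,\Gamma(s,t)$, where
\[
\Gamma(s,t)=\sum_{j=1}^{m/2}j^{-3/2}\bigl(\one[s+j<M]-\one[s\ge j]\bigr)\bigl(\one[t\ge j]-\one[t+j<m]\bigr).
\]
The same calculation applies at $y\in Y$, and $\Gamma$ is unchanged when $(s,M)$ and $(t,m)$ are exchanged. Hence
\begin{align*}
L_x(s+t)&=g+g\eta\,\Gamma(s,t)+O(\ell^2)&&\text{for }s=s(x),\ t\in[m],\\
L_y(s+t)&=h+h\eta\,\Gamma(s,t)+O(\ell^2)&&\text{for }t=t(y),\ s\in[M].
\end{align*}

The $j$th term of $\Gamma(s,t)$ is positive only if $s<j$ and $t+j\ge m$, or $s+j\ge M$ and $t<j$. In these cases $s+t$ is at distance less than $j$ from $m-1$ or from $M-1$ respectively. So (i) holds with
\[
\omega(c)=h\eta\sum_{c_0\in\{m-1,M-1\}}\ \sum_{|c-c_0|<j\le m/2}j^{-3/2},
\]
whose sum is $O(h\eta\sqrt m)=O(g)$. If $s+t\in[2m,M-m)$, then $m<s<M-m$ and $\Gamma(s,t)=0$. This gives (ii).

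For (iii), note that $h|I|+O(m\ell^2)$ edges $xy$ at $y$ have $s(x)+t(y)\in I$, by Lemma~\ref{lem:labels}(c). The mass at $y$ that \eqref{eq:z} moves across an end of $I$ is
\[
O\Bigl(\sum_{j\le m/2}jh\cdot\eta j^{-3/2}\Bigr)=O(g),
\]
and $g\le m\ell^2$.
\end{proof}

\section{On the choice of labels}\label{sec:labels}

It remains to prove Lemma~\ref{lem:labels}. Our tool is the following special case of \cite[Corollary~2.3]{GFL}, the result behind the proof of the Koml\'os conjecture. We write $|\cdot|$ for the Euclidean norm of a vector.

\begin{theorem}[Guo, Fang and Lu]\label{thm:GFL}
Let $Q\subset\RR^N$ be a bounded open convex set with $Q=-Q$, and let $\kappa>0$. Suppose that $\rho$ is a continuously differentiable probability density that vanishes outside $Q$ and satisfies $\int|\partial_u\rho|\le\kappa|u|$ for all $u\in\RR^N$. Then every finite family of vectors of norm at most $1/(3\kappa)$ has a signed sum in $Q$.
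\end{theorem}

We deduce a local form of Banaszczyk's bound \cite{B}. The density below is adapted from the cosine-squared density in \cite{GFL}, which is credited there to Smirnov and Vershynin.

\begin{lemma}\label{lem:local}
Let $D\ge2$, and let $\Theta\subset\RR^N$ be a finite set such that each coordinate lies in the support of at most $D$ of its members. Then every finite family of vectors of norm at most $1$ has a signed sum $z$ with $|\langle\theta,z\rangle|=O(\sqrt{\log D}\,|\theta|)$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Discard the zero vector, normalise the members of $\Theta$, and add the coordinate vectors. By Cauchy--Schwarz, $\sum_\theta\langle\theta,u\rangle^2\le(D+1)|u|^2$ for all $u$. Let $T=\sqrt{2\log(6D+6)}$. Define $\chi(r)$ to be $1$ for $|r|\le T$, to be $\cos^2(|r|-T)$ for $T<|r|<T+\pi/2$, and to be $0$ otherwise. Let $\rho$ be the probability density proportional to
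\[
e^{-|z|^2/2}\prod_{\theta\in\Theta}\chi(\langle\theta,z\rangle).
\]
Then $Q=\{\rho>0\}$ is bounded, open, convex and symmetric. Where they are positive, write $\rho=e^{-U}$ and $\chi=e^{-\psi}$. Since $\rho$ has compact support and a Lipschitz gradient, $\int\partial_u^2\rho=0$. Taking expectations with respect to $\rho$, we get
\[
\Bigl(\int|\partial_u\rho|\Bigr)^2\le\EE(\partial_uU)^2=\EE\,\partial_u^2U
=|u|^2+\sum_\theta\langle\theta,u\rangle^2\,\EE\,\psi''(\langle\theta,z\rangle).
\]
The density of $\langle\theta,z\rangle$ has the form $e^{-r^2/2}\chi(r)\varphi(r)$. The function $\varphi$ is even, and it is log-concave by Pr\'ekopa's theorem, so it is non-increasing in $|r|$. Moreover $\psi''\chi$ equals $2$ for $T<|r|<T+\pi/2$ and $0$ for $|r|<T$. Comparing with the mass of $[-1,1]$ gives
\[
\EE\,\psi''(\langle\theta,z\rangle)\le\pi\sqrt e\,e^{-T^2/2}\le\frac1{D+1}.
\]
Thus Theorem~\ref{thm:GFL} applies with $\kappa=\sqrt2$ and yields a signed sum in $3\sqrt2\,Q$.
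\end{proof}

Repeated halving turns signs into labels. For $p\colon V\to[q]$, $f\colon V\to\RR$ and an interval $I\subseteq[q]$, put
\[
\disc(f,I)=\Bigl|\sum_{v:\,p(v)\in I}f(v)-\frac{|I|}q\sum_{v\in V}f(v)\Bigr|.
\]

\begin{lemma}\label{lem:order}
Let $V$ be one part of $G$, let $d$ be the degree of its vertices, and let $V'$ be the other part. Let $\mathcal F$ be a family of real functions on $V$ whose supports have size at most $b^4$, with each vertex in at most $b^4$ supports. For every positive integer $q$ there is a map $p\colon V\to[q]$ such that the following hold for all intervals $I\subseteq[q]$.
\begin{enumerate}[(1)]
\item $\disc(f,I)=O\bigl(\sqrt{\ell|I|/q}\,\|f\|_2+\ell^2\|f\|_\infty\bigr)$ for all $f\in\mathcal F$.
\item If $S\subseteq V'$ is a singleton or the neighbourhood of a vertex, then the function $f_S(v)=|N(v)\cap S|$ satisfies $\disc(f_S,I)=O\bigl(\ell^{3/2}\sqrt{d|S|}\bigr)$.
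\end{enumerate}
\end{lemma}

\begin{proof}
Add to $\mathcal F$ the functions $f_S$, and then the indicator functions of the supports of all its members. Each vertex still lies in $b^{O(1)}$ supports. Let $L=\lceil4\log_2b\rceil=O(\ell)$. We define a set $V_J$ for each dyadic interval $J\subseteq[0,1)$ of length $2^{-j}$, $0\le j\le L$, starting with $V_{[0,1)}=V$.

Given $V_J$ with $j<L$, apply Lemma~\ref{lem:local} in $\RR^V\times\RR^{V'}$ to the unit vectors
\[
\frac1{\sqrt2}\bigl(\one_{\{v\}},\ d^{-1/2}\one_{N(v)}\bigr)\qquad(v\in V_J),
\]
with $\Theta$ consisting of $(f\one_{V_J},0)$ and $(f^2\one_{V_J},0)$ for $f\in\mathcal F$, and $(0,\one_S)$ for the sets $S$ in (2). The signs split $V_J$ into two sets, which we attach to the two halves of $J$. Let $\delta_J(f)$ be the signed sum of $f$ over $V_J$.

Let $\nu_j$ be the largest value of $\|f\one_{V_J}\|_2$ at level $j$. The bound on $\delta_J(f^2)$ gives $\nu_{j+1}^2\le\nu_j^2/2+O(\sqrt\ell\,\|f\|_\infty\nu_j)$. Hence $\nu_{j+1}\le\nu_j/\sqrt2+O(\sqrt\ell\,\|f\|_\infty)$, and so
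\[
\nu_j\le2^{-j/2}\|f\|_2+O(\sqrt\ell\,\|f\|_\infty).
\]
Applied to the indicator functions, this shows that each set at level $L$ meets each support in $O(\ell)$ vertices. At level $j<L$ we also have
\begin{equation}\label{eq:delta}
\delta_J(f)=O\bigl(\sqrt\ell\,2^{-j/2}\|f\|_2+\ell\|f\|_\infty\bigr),\qquad
\delta_J(f_S)=O\bigl(\sqrt{\ell d|S|}\bigr).
\end{equation}

Put $p(v)=\lfloor qu\rfloor$, where $u$ is the left endpoint of the level-$L$ interval of $v$. If each weight $f(v)$ is spread uniformly over that interval, the resulting density on $[0,1)$ is
\[
\sum_vf(v)+\sum_J\delta_J(f)\,|J|^{-1}\xi_J,
\]
where $\xi_J$ is $+1$ on one half of $J$, $-1$ on the other half, and $0$ elsewhere. Integrate this over the subinterval of $[0,1)$ of length $\lambda=|I|/q$ corresponding to $I$. At each level at most two intervals $J$ contribute. The spreading matters only for at most two intervals of level $L$. Therefore
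\[
\disc(f,I)\le2\sum_{j<L}\min(1,2^j\lambda)\max_{|J|=2^{-j}}|\delta_J(f)|+O(\ell\|f\|_\infty).
\]
Both claims follow from \eqref{eq:delta}, since $\sum_j\min(1,2^j\lambda)2^{-j/2}=O(\sqrt\lambda)$ and $\|f_S\|_\infty\le\sqrt{d|S|}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
First obtain $t$ from Lemma~\ref{lem:order} with $V=Y$ and $q=m$, taking for $\mathcal F$ the indicator functions of the sets $N(x)\cap N(x')$, where $x=x'$ is allowed. By (1), and since $g=m\ell\ge\ell^3$,
\[
g\alpha_x(I)=O\bigl(\sqrt{\ell g|I|}+\ell^2\bigr)=O\bigl(g\sqrt{|I|/m}\bigr).
\]
This is the first half of (a).

Next obtain $s$ from Lemma~\ref{lem:order} with $V=X$ and $q=M$. This time $\mathcal F$ consists of the functions $\one_{N(y)}$ together with
\[
F_{x,i}(x')=|N(x')\cap N_i(x)|-\frac{|N(x')\cap N(x)|}m,\qquad
F'_{y,I}(x')=\one_{N(y)}(x')\,\alpha_{x'}(I),
\]
for $x\in X$, $y\in Y$, $i\in[m]$ and intervals $I\subseteq[m]$. The second half of (a) follows from (1) as before. Part (c) is (2) with $S=\{y\}$, because $\ell^{3/2}\sqrt a=m\ell^2$.

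For the first half of (b), observe that
\begin{equation}\label{eq:b1}
h\Bigl|\sum_{y'\in N_i(x)}\beta_{y'}(I)\Bigr|
=\disc\bigl(F_{x,i}+f_{N(x)}/m,\,I\bigr).
\end{equation}
By (2), the term $f_{N(x)}/m$ contributes $O(\ell^{3/2}g)$. Write $F_{x,i}(x')=n_1-n_2$ for the two terms in its definition. The choice of $t$ gives $|n_1-n_2|=O(\sqrt{\ell n_2}+\ell^2)$, and trivially $|n_1-n_2|\le n_1+n_2$. Hence $(n_1-n_2)^2=O(\ell^2(n_1+n_2))$. Summing over $x'$ gives $\|F_{x,i}\|_2^2=O(\ell^2gb)$. Also $\|F_{x,i}\|_\infty=O(g)$. By (1),
\[
\disc(F_{x,i},I)=O\bigl(\ell^{3/2}\sqrt{gh|I|}+\ell^2g\bigr).
\]
So \eqref{eq:b1} is $O(\ell^2g\sqrt{|I|})$, as required.

For the second half of (b), we have
\[
\Bigl|\sum_{x'\in N_i(y)}\alpha_{x'}(I)\Bigr|
\le\frac1M\Bigl|\sum_{x'\in N(y)}\alpha_{x'}(I)\Bigr|+\disc(F'_{y,I},\{i\}).
\]
The first term on the right equals $\disc(f_{N(y)},I)/(Mg)$, computed for the labels $t$. By (2) this is $O(\ell^{3/2}b/(Mg))=O(\ell^{3/2})$. By (a), $\|F'_{y,I}\|_\infty=O(\sqrt{|I|/m})$ and $\|F'_{y,I}\|_2=O(\sqrt{b|I|/m})$. So (1) bounds the second term by
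\[
O\bigl(\sqrt{\ell h|I|/m}+\ell^2\sqrt{|I|/m}\bigr)=O\bigl(\ell^2\sqrt{|I|}\bigr).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A graph with one exceptional vertex}\label{sec:one}

In this section we prove Theorem~\ref{thm:one}. We first count colours modulo $a$, in the spirit of the divisibility arguments behind \cite{HL}. This shows that the vertices of one part start almost one at a time. We then show that such a slow start is impossible unless the earliest vertices span an almost complete bipartite graph.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $n=a+500$ be large. By Friedman's theorem \cite{F}, there is a $500$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $45$. Let $H$ be its bipartite double cover, with parts $X_0$ and $Y$. By the expander mixing lemma,
\begin{equation}\label{eq:mix}
e_H(S,T)\ge11n-O(1)\ge10n+500
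\end{equation}
whenever $S\subseteq X_0$ and $T\subseteq Y$ have size at least $n/5-2$.

Take the bipartite complement of $H$, which is $a$-regular. Add a vertex $x_0$ joined to $a$ vertices of $Y$, and a vertex $x^*$ joined to the other $500$. The resulting graph $G$ has the required degrees. Write $X=X_0\cup\{x_0\}$.

Suppose that $G$ has an interval colouring. Say that a vertex \emph{starts} at its least colour. Let $\tau_1\le\dots\le\tau_n$ be the starts of the vertices of $Y$, and call $k$ a \emph{tie} if $\tau_k=\tau_{k+1}$.

Modulo $a$, each of the $n+1$ vertices of $X$ sees every residue once. Each of the $n$ vertices of $Y$ sees the residue of its start twice and every other residue once. Count the edges of a given residue from both sides. We find that the residue occurs twice among $\tau_1,\dots,\tau_n$ if $x^*$ sees it, and once otherwise. So there are at most $500$ ties. Moreover, as the colours at $x^*$ are consecutive,
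\begin{equation}\label{eq:ties}
\text{for any ties $k,k'$, the number $\tau_{k'}-\tau_k$ is within $500$ of a multiple of $a$.}
\end{equation}

Let $r\le n/3$, and let $S\subseteq X$ and $T\subseteq Y$ each consist of $r$ vertices with the earliest starts. Put $w_r(k)=\max(0,\min(k,2r-k))$, so that $\sum_kw_r(k)=r^2$.

Consider a colour $c$ with $\tau_k\le c<\tau_{k+1}$, where $1\le k<2r$. Exactly $k<a$ vertices of $Y$ have started by colour $c$. Hence every vertex of $X$ has an edge of colour greater than $c$, and every vertex of $X$ that has started sees $c$. In particular at most $k$ vertices of $X$ have started, so by the same reasoning every vertex of $Y$ that has started sees $c$.

The edges of colour $c$ therefore form a matching of size $k$. Let $\iota=1$ if $x^*$ sees $c$, and $\iota=0$ otherwise. The matching covers $\min(r,k)$ vertices of $T$ and $\min(r,k-\iota)$ vertices of $S$, so at least $w_r(k)-\iota$ of its edges join $S$ to $T$. Summing over $c$ gives
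\[
e_G(S,T)\ge\sum_kw_r(k)(\tau_{k+1}-\tau_k)-500.
\]
With $\gamma_k=\max(0,\tau_{k+1}-\tau_k-1)$, this rearranges to
\begin{equation}\label{eq:start}
\bigl(r^2-e_G(S,T)\bigr)+\sum_kw_r(k)\gamma_k\le500+\sum_{k\text{ a tie}}w_r(k).
\end{equation}

First take $r=\lfloor n/5\rfloor$. By \eqref{eq:mix}, applied to $S\setminus\{x_0\}$ and $T$, the first term of \eqref{eq:start} is at least $10n+500$. So some tie $k$ has $w_r(k)\ge n/50$, and hence $n/50\le k\le2n/5$.

Next take $r=\lfloor n/3\rfloor$. The right side of \eqref{eq:start} is $O(n)$, and $w_r(j)\ge n/50$ for $n/50\le j\le n/2$. So the sum of $\gamma_j$ over this range is $O(1)$.

All vertices of $Y$ have the same degree, so negating the colours reverses the sequence of differences $\tau_{j+1}-\tau_j$. Applying the last two paragraphs to the negated colouring, we find a tie $k'$ with $3n/5\le k'\le49n/50$, and we see that the sum of $\gamma_j$ over $n/2\le j\le49n/50$ is $O(1)$. Therefore
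\[
\tau_{k'}-\tau_k=k'-k+O(1),\qquad\text{where}\quad \frac n5\le k'-k\le\frac{24n}{25}.
\]
As $a=n-500$, this contradicts \eqref{eq:ties} for large $n$.
\end{proof}

\section{Concluding remarks}

Our proof loses about $\sqrt a$ in more than one place. Rounding the degrees to whole periods costs $g$, rounding the timetable costs at least one colour in each of $a/g$ periods, and the function $\omega$ has sum of order $\sqrt{a\log b}$. A better exponent therefore seems to need a new idea. For fixed $a$ the bound in Theorem~\ref{thm:main} is already polylogarithmic, and it is natural to ask for this in general.

\begin{question}
Is the local deficiency of every $(a,b)$-biregular graph with $a\le b$ at most $(\log b)^{O(1)}$?
\end{question}

Discrepancy theory cannot be avoided in this problem. Take an interval colouring of an $(a,b)$-biregular graph and reduce the colours modulo $b$. For every $0\le u\le b$, each vertex of degree $b$ has between $u-a$ and $u+a$ neighbours that start at a residue in $[0,u)$. Conjecture~\ref{conj} thus implies a positive answer to the following question of Steinitz type.

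\begin{question}
Can the edges of every regular $a$-uniform hypergraph be ordered so that, in every initial segment, any two degrees differ by at most a constant depending only on $a$?
\end{question}

Finally, we have not tried to optimise the constant $500$ in Theorem~\ref{thm:one}. It would be interesting to know the least degree that the exceptional vertex can have.

\end{document}
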